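\documentclass[10pt,leqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{conjecture*}{Conjecture}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Id}{Id}
\newcommand{\oR}{\mathring{R}}
\newcommand{\oW}{\mathring{W}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Q}{\mathcal{Q}}

\title[A Weaker Second Kind Condition for Rigidity]{A Weaker Second Kind
Curvature Condition for the Rigidity of Einstein Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53C25; Secondary 53C21, 53C24}
\keywords{Einstein manifolds, curvature operator of the second kind,
maximum principle, Weyl tensor, rigidity}

\begin{document}

\begin{abstract}
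We prove that a complete Einstein manifold of dimension $n\geq9$ has constant
sectional curvature if its curvature operator of the second kind is
$\frac{5(n-1)^2}{3n+2}$-nonnegative. This raises the leading term in a theorem
of Li and Petersen from $\frac{5n}{4}$ to $\frac{5n}{3}$. The proof applies the
maximum principle to the operator norm of the Weyl tensor on symmetric
two-tensors. On a closed manifold it uses the hypothesis at a single point.
\end{abstract}

\maketitle

\section{Introduction}

Tachibana \cite{Tachibana} used the Bochner technique to show that
nonnegativity of the curvature operator makes a closed Einstein manifold
locally symmetric. Petersen-Wink \cite{PW} and Li-Petersen \cite{LPfirst} found
that it is enough to control a partial sum of the eigenvalues. For the
curvature operator of the second kind, the corresponding theory begins with
Kashiwada \cite{Kashiwada}. Sums of a fixed number of eigenvalues were treated
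by Cao-Gursky-Tran \cite{CGT} and Li \cite{Li}. Sums whose length grows with
the dimension were treated by Nienhaus-Petersen-Wink \cite{NPW}, Dai-Fu
\cite{DaiFu}, and Fu-Lu-Dai \cite{FLD}. See Cheng-Wang \cite{CW} for related
cone conditions.

If a self-adjoint operator $T$ has eigenvalues
$\lambda_1\leq\cdots\leq\lambda_N$, put
\begin{equation}\label{eq:sigma}
\Sigma_k(T)=\min\Bigl\{\sum_\alpha w_\alpha\lambda_\alpha:
0\leq w_\alpha\leq1,\ \sum_\alpha w_\alpha=k\Bigr\},\quad 1\leq k\leq N.
\end{equation}
This is the sum of the $k$ lowest eigenvalues, interpolated linearly in $k$,
and $T$ is called \emph{$k$-nonnegative} when $\Sigma_k(T)\geq0$. The condition
weakens as $k$ increases. The curvature operator of the second kind $\oR$ acts
on trace-free symmetric two-tensors, so here $N=\frac{(n-1)(n+2)}{2}$.

The strongest earlier result in general dimension is due to Li and Petersen
\cite[Theorem~1.1]{LP}. A complete Einstein manifold of dimension $n\geq5$ has
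constant curvature if $\oR$ is $C_n$-nonnegative, where
\[
C_n=\frac{3(n-1)}{4}\,\frac{A_n+8}{A_n+B_n},\quad
A_n=12-\frac{20}{n}+\frac{16}{n(n-2)^2},\quad B_n=\frac{8(n-4)}{n(n+2)}.
\]
Thus $\frac{C_n}{n}\to\frac54$. We replace $C_n$ by
\[
K_n=\frac{5(n-1)^2}{3n+2},\qquad \frac{K_n}{n}\to\frac53.
\]

\begin{theorem}\label{thm:main}
A complete, connected Einstein manifold of dimension $n\geq9$ on which $\oR$ is
everywhere $K_n$-nonnegative is flat or has constant positive sectional
curvature.
\end{theorem}

\begin{remark*}
Since $A_n>12-\frac{20}{n}$, we have $C_n<\frac{15(n-1)^2}{4(3n-5)}<K_n$ for
every $n\geq9$. We obtain no improvement in dimensions $5\leq n\leq8$.
\end{remark*}

Write $\Ric=\rho g$ and $\rho=(n-1)\kappa$, so that $\oR=\kappa\Id+\oW$, where
$W$ is the Weyl tensor. We prove a stronger statement, which identifies a point
where the hypothesis must fail.

\begin{theorem}\label{thm:point}
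Let $(M^n,g)$, $n\geq9$, be a closed Einstein manifold with $\rho>0$ and
$W\not\equiv0$. At each point where $\|\oW\|_{\op}$ attains its maximum over
$M$, there is a number $\ell$ with
\begin{equation}\label{eq:range}
\tfrac56(n-4)\leq\ell\leq\tfrac53(n-1)
\end{equation}
such that $\Sigma_\ell(\oW)<-\frac53\rho$. In particular, $\oR$ is not
$K_n$-nonnegative at that point.
\end{theorem}

The argument in \cite{LP} estimates $\Delta|W|^2$. It uses one bound for the
weights of all eigentensors of $\oW$, including those with small eigenvalue. We
look only at an eigentensor $S$ whose eigenvalue has the largest absolute
value. The Einstein equation gives
\begin{equation}\label{eq:bochner}
\tfrac12\langle(\Delta\oW)S,S\rangle=\rho\langle\oW S,S\rangle+q(W,S),
\end{equation}
where $q$ is quadratic in each variable. We bound $q$ by weighted traces of
$\oW^2$. Extremality of $S$ controls one factor of $\oW$, and the eigenvalue sum
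controls the other. The outcome is the following algebraic estimate.

\begin{proposition}[Extremal eigentensor estimate]\label{prop:main}
Let $W\neq0$ be an algebraic Weyl tensor in dimension $n\geq9$, and put
$\mu=\|\oW\|_{\op}$. Suppose that $|S|=1$ and $\oW S=\varepsilon\mu S$, where
$\varepsilon=\pm1$. Then, for some $\ell$ satisfying \eqref{eq:range},
\[
-\varepsilon\,q(W,S)<-\tfrac35\,\mu\,\Sigma_\ell(\oW).
\]
\end{proposition}

Because this inequality is strict, the classification of symmetric spaces is
not needed. Testing the Laplacian of the curvature at an extremal component is
a classical idea, used by Berger \cite{Berger}, Hamilton \cite{Hamilton}, and
Brendle \cite{Brendle}. From \cite{LP} we take the grouping of the components of
$W$ by their number of distinct indices. The comparison of weighted eigenvalue
sums comes from \cite{PW,NPW}.

We do not expect $K_n$ to be optimal. The Einstein product $S^2\times S^{n-2}$
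is $3(n-2)$-nonnegative, and it suggests the following statement.

\begin{conjecture*}
For all sufficiently large $n$, a complete, connected Einstein $n$-manifold
with $3(n-2)$-nonnegative $\oR$ has constant curvature or is covered by
$S^2\times S^{n-2}$.
\end{conjecture*}

Fu-Lu \cite{FuLu} proved the four-dimensional analogue, in which
$\mathbb{CP}^2$ also occurs. We have not been able to prove the conjecture.
Proposition~\ref{prop:models} shows that it lies beyond both our estimate and
the pointwise Bochner inequality for $|W|^2$, since neither can pass $2(n-1)$.

Section~\ref{sec:prelim} fixes notation and computes $q$.
Section~\ref{sec:rows} bounds $q$ from both sides, and
Section~\ref{sec:extremal} proves Proposition~\ref{prop:main}. The two theorems
follow in Section~\ref{sec:proof}. Section~\ref{sec:models} describes the
examples that limit further improvement.

\section{Preliminaries}\label{sec:prelim}

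\subsection{Conventions and the matrix of $\oW$}

Our signs are those of \cite{LP}. In an orthonormal basis $e_i$ of an
$n$-dimensional Euclidean space $V$, the sectional curvatures are $R_{ijij}$.
An algebraic Weyl tensor $W$ acts on $S^2(V)$ by
\[
(\oW S)_{ij}=\sum_{k,l}W_{iklj}S_{kl}.
\]
This operator is self-adjoint and trace-free, and it annihilates $g$. The sums
$\Sigma_k(\oW)$ always refer to its restriction to $S^2_0(V)$.

The tensors $E_{ii}=e_i\otimes e_i$ and
$E_{ij}=\frac{1}{\sqrt2}(e_i\otimes e_j+e_j\otimes e_i)$, $i<j$, form an
orthonormal basis of $S^2(V)$. Set
\[
x_{ij}=W_{ijij},\qquad r_{ij}=|\oW E_{ij}|^2.
\]
For distinct $i,j,k$, we have
\begin{equation}\label{eq:entries}
\begin{aligned}
\langle\oW E_{ij},E_{ij}\rangle&=x_{ij},&
\langle\oW E_{ii},E_{jj}\rangle&=-x_{ij},\\
\langle\oW E_{ij},E_{ik}\rangle&=W_{ijik},\quad&
\langle\oW E_{ii},E_{jk}\rangle&=-\sqrt2\,W_{ijik}.
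\end{aligned}
\end{equation}
Given a set $I$ of four indices, label them $1,2,3,4$ in any order, and put
$u_1=W_{1234}$, $u_2=W_{1342}$, $u_3=W_{1423}$. The Bianchi identity reads
$u_1+u_2+u_3=0$. The entries
\begin{gather*}
v_1=\langle\oW E_{12},E_{34}\rangle=u_2-u_3,\qquad
v_2=\langle\oW E_{13},E_{24}\rangle=u_3-u_1,\\
v_3=\langle\oW E_{14},E_{23}\rangle=u_1-u_2
\end{gather*}
also have sum zero. All other entries of $\oW$ vanish. Hence every symmetric
array $\Theta_{ij}$ satisfies
\begin{equation}\label{eq:rows}
\begin{aligned}
\sum_{i\leq j}\Theta_{ij}r_{ij}
={}&\sum_{i<j}(\Theta_{ij}+\Theta_{ii}+\Theta_{jj})x_{ij}^2\\
&+\sum_{j<k}\sum_{i\neq j,k}
(\Theta_{ij}+\Theta_{ik}+2\Theta_{jk}+2\Theta_{ii})W_{ijik}^2\\
&+\sum_{|I|=4}\bigl((\Theta_{12}+\Theta_{34})v_1^2
+(\Theta_{13}+\Theta_{24})v_2^2+(\Theta_{14}+\Theta_{23})v_3^2\bigr).
\end{aligned}
\end{equation}

\subsection{Weights that depend on the eigenvalue}

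\begin{lemma}\label{lem:weights}
Suppose $\|\oW\|_{\op}=1$. Let $S_1,\ldots,S_N$ be an orthonormal eigenbasis of
$\oW$ on $S^2_0(V)$, with eigenvalues $\mu_\alpha$. Let $U$ and $L$ be operators
on $S^2(V)$ that are diagonal in the basis $E_{ij}$, with entries satisfying
\begin{equation}\label{eq:admissible}
0\leq U_{ij}\leq L_{ij}\leq\tfrac95-U_{ij}.
\end{equation}
Then the numbers $w_\alpha=\langle(L-\mu_\alpha U)S_\alpha,S_\alpha\rangle$ lie
in $[0,\frac95]$, and
\begin{align*}
-\sum_\alpha\mu_\alpha w_\alpha
&=\sum_{i\leq j}U_{ij}r_{ij}-\sum_{i<j}L_{ij}x_{ij},\\
\sum_\alpha w_\alpha
&=\frac{n-1}{n}\sum_iL_{ii}+\sum_{i<j}(L_{ij}-U_{ij}x_{ij}).
\end{align*}
\end{lemma}

\begin{proof}
The bounds follow from $|\mu_\alpha|\leq1$. Since $\oW g=0$, the two sums are
$\tr(\oW^2U)-\tr(\oW L)$ and $\tr L-\frac1n\langle Lg,g\rangle-\tr(\oW U)$, with
traces taken on $S^2(V)$. Evaluate these in the basis $E_{ij}$.
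\end{proof}

\subsection{The curvature term}

For an algebraic curvature tensor $R$, define
\[
\Q(R)_{ijkl}=\sum_{b,c}\bigl(R_{ijbc}R_{klbc}+2R_{ibkc}R_{jblc}
-2R_{iblc}R_{jbkc}\bigr).
\]
A metric with $\Ric=\rho g$ satisfies $\Delta R+\Q(R)=2\rho R$, where
$\Delta=\tr\nabla^2$; see \cite{Hamilton,Brendle}. Split $R$ into its constant
curvature part and $W$. The mixed terms of $\Q$ vanish by the Bianchi identity
and $\Ric_W=0$, and we are left with
\begin{equation}\label{eq:weyl}
\Delta W=2\rho W-\Q(W).
\end{equation}
If $S=\operatorname{diag}(a_1,\ldots,a_n)$, then
$\langle\oW S,S\rangle=-2\sum_{i<j}a_ia_jW_{ijij}$. Thus \eqref{eq:bochner}
holds with
\[
q(W,S)=\sum_{i<j}a_ia_j\,\Q(W)_{ijij}.
\]
From now on the basis $e_i$ diagonalizes $S$, and
\[
d_{ij}=(a_i-a_j)^2,\qquad m_{ij}=a_i^2+a_j^2.
\]

\begin{lemma}\label{lem:q}
We have
\begin{equation}\label{eq:q}
q=|\oW S|^2-\sum_{i<j}d_{ij}x_{ij}^2
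-2\sum_{j<k}\sum_{i\neq j,k}(a_i-a_j)(a_i-a_k)W_{ijik}^2+\sum_{|I|=4}q_I,
\end{equation}
where, with $Y=(a_1-a_4)(a_2-a_3)$ and $Z=(a_1-a_2)(a_3-a_4)$,
\begin{equation}\label{eq:qI}
3q_I=2Y(v_2^2+v_3^2-2v_1^2)+2Z(2v_3^2-v_1^2-v_2^2).
\end{equation}
\end{lemma}

\begin{proof}
The middle term of $\Q$ contributes $|\oW S|^2$ to
$q=\frac12\sum_{i,j}a_ia_j\Q(W)_{ijij}$. Therefore
\[
q-|\oW S|^2=\sum_{i,j,k,l}a_ia_j
\bigl(\tfrac12W_{ijkl}^2-W_{ikjl}W_{jkil}\bigr).
\]
Terms with two distinct indices give $(2a_ia_j-a_i^2-a_j^2)x_{ij}^2$. Terms in
which $i$ occurs twice and $j,k$ occur once give
$2(a_ia_j+a_ia_k-a_i^2-a_ja_k)W_{ijik}^2$.

For four distinct indices, put $p_1=a_1a_2+a_3a_4$, $p_2=a_1a_3+a_2a_4$, and
$p_3=a_1a_4+a_2a_3$. The coefficient of $p_1$ is
\[
2u_1^2+4u_2u_3=3u_1^2-v_1^2=\tfrac23(v_2^2+v_3^2-2v_1^2),
\]
because $3u_1=v_3-v_2$. The other two coefficients are its cyclic
permutations. The three add up to zero, so we may subtract $p_2$ from each
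$p_\alpha$. Finally, $p_1-p_2=Y$ and $p_2-p_3=Z$.
\end{proof}

\section{A two-sided estimate for the curvature term}\label{sec:rows}

For $0\leq m\leq1$, define
\[
\psi(m)=\max\bigl\{2-2m,\ \tfrac32-m,\ 1-\tfrac m3\bigr\}.
\]
This convex function decreases from $2$ to $\frac23$. Its corners are at
$m=\frac12$ and $m=\frac34$. It has the property that
\begin{equation}\label{eq:psi}
\frac1{\psi(m)}+\frac1{\psi(m')}\leq2\quad\text{whenever }m+m'\leq1.
\end{equation}
This is clear if $m,m'\leq\frac12$. If $m>\frac12$, then $\psi(m')\geq2m$.
Also $\psi(m)\geq\frac{2m}{4m-1}$, because the right side is convex and agrees
with $\psi$ at $\frac12$, $\frac34$, and $1$.

\begin{proposition}\label{prop:rows}
Suppose $|S|=1$. Put $\Omega_{ij}=\psi(m_{ij})d_{ij}$ for $i\neq j$, and
$\Omega_{ii}=0$. Then
\begin{equation}\label{eq:upper}
3q\leq3|\oW S|^2+\sum_{i<j}\Omega_{ij}r_{ij}
-\sum_{i<j}(\Omega_{ij}+3d_{ij})x_{ij}^2.
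\end{equation}
If $\Theta$ is a symmetric array with $\Theta_{ij}\geq(|a_i|+|a_j|)^2$ for all
$i,j$, then
\begin{equation}\label{eq:lower}
-3q\leq-3|\oW S|^2+\sum_{i\leq j}\Theta_{ij}r_{ij}
-\sum_{i<j}(\Theta_{ij}+\Theta_{ii}+\Theta_{jj}-3d_{ij})x_{ij}^2.
\end{equation}
\end{proposition}

\begin{proof}
We compare \eqref{eq:q} with \eqref{eq:rows}. In each inequality the terms in
$x_{ij}^2$ on the two sides agree.

\smallskip\noindent\emph{Three distinct indices.}
For \eqref{eq:upper}, we need only consider the case in which $a_i$ lies between
$a_j$ and $a_k$, at distances $b$ and $c$. Then
\[
\Omega_{ij}+\Omega_{ik}+2\Omega_{jk}
\geq\tfrac23\bigl(b^2+c^2+2(b+c)^2\bigr)\geq6bc.
\]
For \eqref{eq:lower}, put instead $b=|a_i|+|a_j|$ and $c=|a_i|+|a_k|$. Since
$2\Theta_{jk}+2\Theta_{ii}\geq(b+c)^2$,
\[
\Theta_{ij}+\Theta_{ik}+2\Theta_{jk}+2\Theta_{ii}
\geq6bc\geq6(a_i-a_j)(a_i-a_k).
\]

\smallskip\noindent\emph{Four distinct indices.}
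Label $I$ so that $a_1\geq a_2\geq a_3\geq a_4$. Then $Y,Z\geq0$ and
$Y+Z=(a_1-a_3)(a_2-a_4)$. Using $v_3^2\leq2v_1^2+2v_2^2$ in \eqref{eq:qI} gives
\[
3q_I\leq2Zv_1^2+2(Y+Z)(v_2^2+v_3^2).
\]
Here
\begin{align*}
2Z&\leq\tfrac12\bigl(\sqrt{d_{12}}+\sqrt{d_{34}}\bigr)^2,\\
2(Y+Z)&\leq\tfrac12\bigl(\sqrt{d_{13}}+\sqrt{d_{24}}\bigr)^2
=\tfrac12\bigl(\sqrt{d_{14}}+\sqrt{d_{23}}\bigr)^2.
\end{align*}
Disjoint pairs satisfy $m_{ij}+m_{kl}\leq1$. By Cauchy-Schwarz and
\eqref{eq:psi},
\[
\tfrac12\bigl(\sqrt{d_{ij}}+\sqrt{d_{kl}}\bigr)^2\leq\Omega_{ij}+\Omega_{kl},
\]
which proves \eqref{eq:upper}. In the other direction,
$v_1^2\leq2v_2^2+2v_3^2$ gives
\[
-3q_I\leq2(Y+Z)(v_1^2+v_2^2+v_3^2).
\]
For each of the three pairings,
$2(Y+Z)\leq\frac12(|a_1|+|a_2|+|a_3|+|a_4|)^2\leq\Theta_{ij}+\Theta_{kl}$.
This proves \eqref{eq:lower}.
\end{proof}

\section{The extremal eigentensor estimate}\label{sec:extremal}

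We now prove Proposition~\ref{prop:main}. Scale $W$ so that $\mu=1$. It
suffices to find weights $w_\alpha\in[0,\frac95]$ such that
\begin{equation}\label{eq:goal}
-3\varepsilon q+\sum_\alpha\mu_\alpha w_\alpha<0,\qquad
\tfrac32(n-4)\leq\sum_\alpha w_\alpha\leq3(n-1).
\end{equation}
Indeed, $\ell=\frac59\sum w_\alpha$ then satisfies \eqref{eq:range}, and
$\sum\mu_\alpha w_\alpha\geq\frac95\Sigma_\ell(\oW)$ by \eqref{eq:sigma}.

\subsection{Consequences of extremality}

We have $r_{ij}\leq1$ and $|x_{ij}|\leq1$. By \eqref{eq:entries}, the matrix
$X=(x_{ij})$ is the compression of $-\oW$ to the diagonal tensors. With
$a=(a_1,\ldots,a_n)$ and $\mathbf1=(1,\ldots,1)$, this gives
\[
\|X\|_{\op}\leq1,\qquad X\mathbf1=0,\qquad Xa=-\varepsilon a.
\]
In particular, $\sum a_i=0$, and for arbitrary numbers $h_i$,
\begin{equation}\label{eq:linear}
\sum_{i<j}(h_i+h_j)x_{ij}=0,\qquad 2\sum_{i<j}a_ia_jx_{ij}=-\varepsilon.
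\end{equation}
Since $x_{ii}=0$, Cauchy-Schwarz gives $a_i^2=(Xa)_i^2\leq1-a_i^2$. Thus
$(1-2a_i^2)(1-2a_j^2)\geq0$. Writing $\sigma=\sum a_i^4$, we obtain
\begin{equation}\label{eq:small}
a_i^2\leq\tfrac12,\qquad m_{ij}\leq\tfrac12+2a_i^2a_j^2,\qquad
\tfrac1n\leq\sigma\leq\tfrac12.
\end{equation}
In the rest of this section, an unmarked sum runs over the pairs $i<j$, and we
usually omit the subscripts $ij$.

\subsection{The lowest eigenvalue}

Suppose $\varepsilon=-1$. Put $U_{ii}=L_{ii}=0$, and for $i<j$ set
\[
U=\min\bigl\{\Omega,\tfrac9{10}\bigr\},\qquad
L=\min\bigl\{\tfrac{11}5d,\ \tfrac95-U\bigr\},\qquad
s=\max\{-a_ia_j,0\}.
\]
Condition \eqref{eq:admissible} holds because $\Omega\leq2d$. We will use
\begin{equation}\label{eq:ds}
d\leq2m,\qquad d\leq m+2s,\qquad d\leq\tfrac12(1+2s)^2,\qquad
\sum s^2\leq\tfrac14.
\end{equation}
The second inequality is an equality when $s>0$, and the third follows from
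\eqref{eq:small}. For the fourth, $\sum s^2$ is the product of
$\sum_{a_i>0}a_i^2$ and $\sum_{a_i<0}a_i^2$.

\begin{lemma}\label{lem:pair}
For each pair $i<j$ and every real $x$,
\[
F:=\Omega-U-\bigl(\tfrac{11}5d-L\bigr)x-(\Omega+3d)x^2\leq4s^2.
\]
The inequality is strict when $s>0$.
\end{lemma}

\begin{proof}
All decimals in this proof are exact. Inspection of the three pieces of $\psi$
shows that $m\psi(m)\leq\frac23$ and $(m+\frac14)\psi(m)\leq\frac56$. Linear
interpolation in $s$ yields
\begin{equation}\label{eq:light}
\Omega\leq(m+2s)\psi(m)\leq\tfrac23+\tfrac43s\quad\text{if }s\leq\tfrac18.
\end{equation}

\smallskip\noindent\textbf{The case $\Omega\leq0.9$.}
We have $\Omega\leq0.7+1.4s+2s^2$. This follows from \eqref{eq:light} when
$s\leq\frac18$, and otherwise the right side exceeds $0.9$. By \eqref{eq:ds},
\[
z:=\Omega+2.2d\leq z_0:=1.8+5.8s+6.4s^2.
\]
If $z\leq1.8$, then $L=2.2d$ and $F\leq0$. If $z>1.8$, then $2.2d-L=z-1.8$.
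Moreover, $\Omega\leq2d$ gives $\Omega+3d\geq\frac{25}{21}z$. Maximize over $x$,
and use that $(z-1.8)^2/z$ is increasing for $z\geq1.8$:
\[
F\leq0.21\,\frac{(z_0-1.8)^2}{z_0}
=0.21\,s^2\,\frac{(5.8+6.4s)^2}{z_0}\leq3.99s^2.
\]
In the last step, $(5.8+6.4s)^2\leq19z_0$ holds coefficient by coefficient.

\smallskip\noindent\textbf{The case $\Omega>0.9$.}
Now $d>0.45$ and $U=L=0.9$. By \eqref{eq:light} we have $s>0$, so $2s=d-m$. The
identity
\[
d^2(12d+3.6)-8(2.2d-0.9)^2=(d-1.25)^2(12d-5.12)+0.13d+1.52
\]
has a positive right side. Therefore
\[
F\leq\Omega-0.9+\frac{(2.2d-0.9)^2}{12d+3.6}<\Omega-0.9+\frac{d^2}8.
\]
It remains to show that
\[
G:=\psi(m)d+\tfrac18d^2-(d-m)^2\leq\tfrac9{10}.
\]
If $m\leq\frac12$, then $G=2d-\frac78d^2-m^2$ is increasing in $d$ for
$d\leq2m$. Hence $G\leq4m-\frac92m^2\leq\frac89$.

If $\frac12\leq m\leq\frac34$, maximizing over $d$ gives
\[
G\leq\tfrac27\bigl(\tfrac32+m\bigr)^2-m^2
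=\tfrac9{10}-\tfrac57\bigl(m-\tfrac35\bigr)^2.
\]

If $m\geq\frac34$, then $\frac34\leq d\leq2$. By \eqref{eq:ds},
$\psi(m)\leq1-\frac d6$ and $d-m\geq\sqrt{2d}-1\geq0$. Thus
\[
G\leq1-\bigl(\sqrt2-\sqrt d\bigr)^2-\frac{d^2}{24}
\leq1-\frac{(2-d)^2}{8}-\frac{d^2}{24}\leq\frac78.\qedhere
\]
\end{proof}

Apply Lemma~\ref{lem:weights} with $S_1=S$. Since $S$ is diagonal, it receives
weight zero. We raise this one weight to $\frac95$, so that
\begin{align*}
-\sum_\alpha\mu_\alpha w_\alpha&=\tfrac95+\sum(Ur-Lx),\\
\sum_\alpha w_\alpha&=\tfrac95+\sum(L-Ux).
\end{align*}
By \eqref{eq:linear}, $\sum d\,x=-1$. Using \eqref{eq:upper}, $r\leq1$, and
Lemma~\ref{lem:pair}, we find
\begin{align*}
3q+\sum_\alpha\mu_\alpha w_\alpha
&\leq\tfrac65+\sum\bigl(\Omega-U+Lx-(\Omega+3d)x^2\bigr)\\
&=-1+\sum F<-1+4\sum s^2\leq0.
\end{align*}
The inequality is strict because the trace-free tensor $S$ has eigenvalues of
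both signs. This is the first half of \eqref{eq:goal}.

\smallskip\noindent\emph{The total weight.}
We compare $U$ with the polynomial $P=2(1-m)d$, which satisfies
$0\leq P\leq\Omega$. Let $b=(a_1^2,\ldots,a_n^2)$. From \eqref{eq:linear} and
$Xa=a$ we get $\sum m\,d\,x=\langle Xb,b\rangle-2\sigma$. Since $|b|^2=\sigma$,
\begin{equation}\label{eq:P}
-1\leq2-6\sigma\leq-\sum Px\leq2-2\sigma\leq2-\tfrac2n.
\end{equation}
Put $\xi=\max\{m-\frac12,0\}$. Then
\begin{equation}\label{eq:xi}
\Omega-P\leq\tfrac43\,\xi\,d,\qquad\sum\xi\leq\tfrac12.
\end{equation}
The first inequality follows from convexity of $\psi$. For the second, any two
pairs with $\xi>0$ must meet, so these pairs form a triangle or share an index
$i$. A triangle contributes at most $2-\frac32$. Pairs sharing $i$ contribute
at most $(a_i^2-\frac12)+(1-a_i^2)$, because $a_i^2\leq\frac12$.

For the upper bound, we claim that
\[
L+|U-P|\leq\tfrac{11}5d+\tfrac{12}{11}\xi.
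\]
If $U<P$, then $U=L=\frac9{10}$, and the left side is $P\leq2d$. If $U\geq P$
and $d\geq\frac9{11}$, the left side is at most $L+U\leq\frac95\leq\frac{11}5d$.
In the remaining case the claim follows from \eqref{eq:xi}. Since $\sum d=n$
and $|x|\leq1$, the claim and \eqref{eq:P} give
\[
\sum_\alpha w_\alpha\leq\frac95+\frac{11n}5+\frac6{11}+2-\frac2n\leq3(n-1)
\quad\text{for }n\geq9.
\]

For the lower bound, \eqref{eq:ds} gives $d\leq\frac35+12s^2$, so
\[
L\geq\tfrac32\min\bigl\{d,\tfrac35\bigr\}\geq\tfrac32d-18s^2.
\]
It also gives $P\leq4m(1-m)\leq1$ and
$P\leq2(1-m)(m+2s)\leq\frac12(1+2s)^2$. If $U<P$, it follows that $s>\frac16$
and $P-U\leq\frac1{10}\leq\frac{18}5s^2$. If $U\geq P$, then
$U-P\leq\frac83\xi$ by \eqref{eq:xi}. Therefore
\[
\sum_\alpha w_\alpha
\geq\frac95+\frac{3n}2-\frac14\Bigl(18+\frac{18}5\Bigr)-\frac43-1
>\frac32(n-4).
\]
This proves \eqref{eq:goal} when $\varepsilon=-1$.

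\subsection{The highest eigenvalue}

Suppose $\varepsilon=1$. For $i<j$, put $p=a_ia_j$ and
\[
\Theta=m+2|p|,\qquad U=\Theta-5p^2,\qquad L=2m-5p^2.
\]
On the diagonal, set
\[
\Theta_{ii}=\tfrac9{10}+5a_i^4\geq4a_i^2,\qquad U_{ii}=L_{ii}=\tfrac9{10}.
\]
Since $2|p|\leq m\leq1$, we have $0\leq U\leq L$. By \eqref{eq:small},
\[
L+U=3m+2|p|-10p^2\leq\tfrac32+2|p|-4p^2\leq\tfrac74.
\]
Thus \eqref{eq:admissible} holds. Take the weights of Lemma~\ref{lem:weights},
and put $D=\Theta_{ij}+\Theta_{ii}+\Theta_{jj}-3d$. Inequality \eqref{eq:lower},
the bounds $r_{ij}\leq1$, and \eqref{eq:linear} give
\begin{equation}\label{eq:top}
\begin{aligned}
-3q+\sum_\alpha\mu_\alpha w_\alpha
&\leq-3+5\sigma+\sum(5p^2+Lx-Dx^2)\\
&=-4+5\sigma+\sum\bigl(5p^2-p(2+5p)x-Dx^2\bigr).
\end{aligned}
\end{equation}
Write $m=2|p|+t$ with $t\geq0$. Then
\[
D=\tfrac95-2|p|+6p+10p^2+(20|p|t+5t^2-2t)\geq\tfrac85-2|p|+6p+10p^2.
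\]
The last expression equals $\frac25(2+5p)^2$ for $p\leq0$. It equals
$\frac3{10}(2+5p)^2+\frac1{10}(2-5p)^2$ for $p\geq0$. In both cases
$D\geq\frac3{10}(2+5p)^2$, and completing the square gives
\[
-p(2+5p)x-Dx^2\leq\tfrac56p^2.
\]
Since $\sum p^2=\frac12(1-\sigma)$ and $\sigma\leq\frac12$, the right side of
\eqref{eq:top} is at most
\[
-4+5\sigma+\tfrac{35}{12}(1-\sigma)\leq-\tfrac1{24}.
\]

\smallskip\noindent\emph{The total weight.}
With $c=(|a_1|,\ldots,|a_n|)$, Lemma~\ref{lem:weights} gives
\[
\sum_\alpha w_\alpha=\tfrac{29}{10}(n-1)-\langle Xc,c\rangle-5\sum p^2(1-x).
\]
Here $0\leq\sum p^2(1-x)\leq1$. From $c_i^2\leq\frac12$ we get
$\langle c,\mathbf1\rangle^2\geq2$, so $X\mathbf1=0$ implies
$|\langle Xc,c\rangle|\leq1-\frac2n$. For $n\geq9$, this is at most
$\frac{n-1}{10}$. Consequently,
\[
\tfrac32(n-4)\leq\tfrac{29}{10}(n-1)-6\leq\sum_\alpha w_\alpha\leq3(n-1).
\]
This establishes \eqref{eq:goal} and completes the proof of
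Proposition~\ref{prop:main}.\qed

\section{Proof of the rigidity theorems}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:point}]
Let $\mu>0$ be the maximum of $\|\oW\|_{\op}$. At a point where it is attained,
choose a unit tensor $S$ with $\oW S=\varepsilon\mu S$. Extend $S$ by parallel
transport along radial geodesics. The function
$\varepsilon\langle\oW S,S\rangle$ has a local maximum at this point, so
\eqref{eq:bochner} gives
\[
0\geq\tfrac\varepsilon2\langle(\Delta\oW)S,S\rangle
=\rho\mu+\varepsilon q(W,S).
\]
By Proposition~\ref{prop:main}, $\rho<-\frac35\Sigma_\ell(\oW)$ for some $\ell$
satisfying \eqref{eq:range}. This is the first assertion.

Suppose that $\oR$ is $K_n$-nonnegative at the same point. If $\ell\geq K_n$,
then $\oR$ is also $\ell$-nonnegative, and
\[
\Sigma_\ell(\oW)\geq-\ell\kappa\geq-\tfrac53\rho.
\]
If $\ell<K_n$, we use the convexity of $k\mapsto\Sigma_k(\oW)$, as in
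\cite[Section~5]{LP}. Since $K_n<N$ and $\Sigma_N(\oW)=0$,
\[
\Sigma_\ell(\oW)\geq\frac{N-\ell}{N-K_n}\,\Sigma_{K_n}(\oW)
\geq-\frac{N-\frac56(n-4)}{N-K_n}\,K_n\kappa=-\frac53\rho.
\]
The final equality follows from
\[
N-\frac56(n-4)=\frac{3n^2-2n+14}{6},\qquad
N-K_n=\frac{(n-1)(3n^2-2n+14)}{2(3n+2)}.
\]
Both cases contradict the first assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The mean eigenvalue of $\oR$ is $\kappa$, so
$\kappa\geq\Sigma_{K_n}(\oR)/K_n\geq0$. If $\kappa=0$, equality holds
throughout. Since $K_n<N$, all eigenvalues then vanish, and the metric is flat
by \eqref{eq:entries}. If $\kappa>0$, the manifold is closed by Myers' theorem,
and Theorem~\ref{thm:point} forces $W\equiv0$.
\end{proof}

\section{The limiting models}\label{sec:models}

\begin{proposition}\label{prop:models}
Let $n\geq5$ and $\rho=(n-1)\kappa>0$.
\begin{enumerate}
\item The Einstein product $S^2\times S^{n-2}$ satisfies
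$\Sigma_{3(n-2)}(\oR)=0$.
\item There is an algebraic Weyl tensor $W_0\neq0$ with $\Q(W_0)=2\rho W_0$ and
\[
\min_\ell\Sigma_\ell(\oW_0)=\Sigma_{2(n-1)}(\oW_0)=-2\rho.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
We use the spectra listed in \cite[Appendix~A]{LP}. On the product, the lowest
eigenvalues of $\oR$ are $-\rho$, $0$, and $\frac{\rho}{n-3}$, with
multiplicities $1$, $2(n-2)$, and $\frac{n(n-3)}2$. The first assertion follows
from $3(n-2)=1+2(n-2)+(n-3)$.

For the second, take the Weyl tensor of $\mathbb{CP}^2$ with Einstein constant
$\rho$. It is parallel, so it satisfies $\Q(W)=2\rho W$ by \eqref{eq:weyl}. Its
extension by zero to $\mathbb R^n$ is a Weyl tensor $W_0$ satisfying the same
equation. The eigenvalues of $\oW_0$ are $-\frac23\rho$, $0$, and
$\frac13\rho$, with multiplicities $3$, $N-9$, and $6$. Finally,
$3\leq2(n-1)\leq N-6$.
\end{proof}

By the first example, the constant in Theorem~\ref{thm:main} cannot reach
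$3(n-2)$. By the second, the factor $\frac35$ in Proposition~\ref{prop:main}
cannot be lowered to $\frac12$. Moreover, if $2(n-1)<k\leq N$ and $t>1$ is close
to $1$, then $\kappa\Id+t\oW_0$ is $k$-nonnegative, while the Bochner term of
$W=tW_0$ is
\[
\langle2\rho W-\Q(W),W\rangle=2\rho\,t^2(1-t)|W_0|^2<0.
\]

The restriction on the dimension in the conjecture is also needed. On
$SU(3)/SO(3)$, the eigenvalues of $\oR$ are $-\frac\rho2$ and $\frac{2\rho}3$,
with multiplicities $5$ and $9$. On $\mathbb{HP}^2$ they are $-\frac\rho2$ and
$\frac\rho4$, with multiplicities $5$ and $30$. These spaces have dimensions
five and eight, and they are $\frac{35}4$-nonnegative and $15$-nonnegative,
respectively.

\end{document}
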